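\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}[lettertheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cantor}{\mathfrak{C}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}

\begin{document}

\title[Isolated fixed points and semiconjugacy in $V$]{Isolated fixed points and semiconjugacy in Thompson's group $V$}
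\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the semiconjugacy theorem of Hyde, Skipper, and Zaremsky for groups of homeomorphisms of the line that embed in Thompson's group $V$. The proof needs only one of their four hypotheses, namely that the group is locally moving. It rests on the observation that commuting torsion-free simple subgroups of $V$ have disjoint supports. We also give elementary proofs of their other two theorems, which say that action graphs of finitely generated subgroups of $V$ are quasi-trees and that certain groups, such as the Stein group $F_{2,3}$, do not embed in $V$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

Let $\Cantor=\{0,1\}^\N$ be Cantor space. Given finite binary words $w$ and $u$, say that a homeomorphism $g$ of $\Cantor$ \emph{replaces $w$ by $u$} if $(w\kappa).g=u\kappa$ for all $\kappa\in\Cantor$. In this case $g$ also replaces $wv$ by $uv$ for every word $v$. Thompson's group $V$ consists of the homeomorphisms for which $\Cantor$ can be partitioned into finitely many \emph{cones} $w\Cantor$ such that each $w$ is replaced by some word. (Groups will act on the right, and other functions will be written on the left.)

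Hyde, Skipper, and Zaremsky \cite{HSZ} recently proved three theorems about subgroups of $V$. Here we give simpler proofs of all three, keeping their lettering. Our chief concern is the second, but we begin with the first, since their proof of the second depends on it.

\begin{lettertheorem}\label{thrm:q_tree}
Suppose $G\le V$ is generated by a finite symmetric set $S$, and let $\kappa_0\in\Cantor$. Then the action graph $\Gamma$, with vertex set $\kappa_0.G$ and an edge from $x$ to $x.s$ for each vertex $x$ and each $s\in S$, is quasi-isometric to a tree.
\end{lettertheorem}

The proof in \cite{HSZ} shortens long cycles in $\Gamma$, bounds the asymptotic dimension of $\Gamma$, and then applies a theorem of Fujiwara and Whyte \cite{FW}. For eventually periodic $\kappa_0$ there is another route: Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR} show that $\Gamma$ is context-free (see also the independent work of Jaspars \cite{Jaspars}), so the theory of Muller and Schupp \cite{MS} applies. We instead write down the tree and the quasi-isometry, for every $\kappa_0$.

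\medskip

The main theorem concerns groups of homeomorphisms of the line. Following \cite{BMRT}, a group $E\le\Homeo_+(\R)$ is \emph{locally moving} if, whenever $a<x<b$, some element of $E$ moves $x$ and fixes everything outside $[a,b]$. Thompson's group $F$ is an example, once $(0,1)$ is identified with $\R$. The \emph{standard action} of $E$ on the circle $S^1=\R\cup\{\infty\}$ is the one fixing $\infty$ and extending the given action on $\R$. A \emph{semiconjugacy} is a continuous equivariant surjection.

\begin{lettertheorem}\label{thrm:main}
Let $E\le\Homeo_+(\R)$ be locally moving, and let $E$ act on $\Cantor$ through any embedding $E\to V$. Then there is a semiconjugacy $\phi\colon\Cantor\to S^1$ to the standard action.
\end{lettertheorem}

In \cite[Theorem~B]{HSZ} the group $E$ is also assumed to be finitely generated, to have abelian germs, and to be ``FG-filtered''. We need none of these conditions.

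We keep the plan of \cite{HSZ}, which is to attach a simple subgroup of $E$ to each interval, show that disjoint intervals give disjoint supports in $\Cantor$, and read off $\phi$ from these supports. The savings come in two places. The first is disjointness. In \cite{HSZ} this is obtained by proving Theorem~\ref{thrm:q_tree}, deducing that $\Z^2$ has no free orbits, and then analyzing stabilizers in direct products and wreath products. We get it in a few lines from the fact that an element of $V$ of infinite order has a power with an isolated fixed point, which we prove by the pigeonhole principle. The second is the map $\phi$. We define it as an infimum, so that equivariance is automatic, and then use equivariance to prove continuity. This removes the need for a fragmentation lemma and for finitely generated subgroups. The entire proof is contained in Sections~\ref{sec:commuting}--\ref{sec:semiconj}. It uses neither Theorem~\ref{thrm:q_tree} nor any result from the literature.

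Several of the ingredients are well known, and we prove them only for completeness. The facts about single elements of $V$ go back to Higman \cite{Higman74} and to Brin's revealing pairs \cite{Brin}. The idea of exploiting the finite set of attracting and repelling points of an element, which its centralizer must preserve, comes from Bleak and Salazar-D\'iaz \cite{BSD}; see also \cite{BBG}. Our simplicity argument is essentially Higman's \cite{Higman54}. Cyclicity of the groups of germs of $V$ is also used in the continuity proof in \cite{HSZ}.

\medskip

For the last theorem, call $E\le\Homeo_+(\R)$ \emph{tame at $\infty$} if each of its elements either fixes all sufficiently large reals or moves all sufficiently large reals. The elements of the first kind form a normal subgroup, and the quotient is the \emph{group of germs at $\infty$}.

\begin{lettertheorem}\label{thrm:non_embed}
If $E\le\Homeo_+(\R)$ is locally moving, is tame at $\infty$, and embeds in $V$, then its group of germs at $\infty$ is cyclic.
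\end{lettertheorem}

The version in \cite[Theorem~C]{HSZ} assumes that $E$ is FG-filtered and ``robust'' (a strengthening of locally moving), and concludes that the group of germs is locally cyclic. Our statement therefore implies theirs, and we recover their main application.

\begin{lettercorollary}\label{cor:stein}
There is no embedding of the Stein group $F_{2,3}$ in $V$.
\end{lettercorollary}

\section{Action graphs}\label{sec:action}

This section proves Theorem~\ref{thrm:q_tree} and is independent of the others. From \cite{HSZ} we borrow a height function (their discrepancy) and the idea of reusing a product of generators on a different tail. The tree is modeled on the tree of end-cones of \cite{MS}.

Let $Y$ be the set of points of $\Cantor$ sharing a tail with $\kappa_0$, so $\kappa_0.G\subseteq Y$. Define the \emph{height} $h\colon Y\to\Z$ as follows. If $\kappa_0$ is not eventually periodic, put $h(u\xi)=|u|-|w|$ whenever $\kappa_0=w\xi$. This is well defined because $v\xi=v'\xi$ forces $v=v'$ for such $\xi$. If $\kappa_0$ is eventually periodic, let $h(y)$ be the least number of initial letters whose deletion makes $y$ periodic. In this case $Y$ contains only finitely many periodic sequences, so only finitely many points lie below any given height. In both cases, deleting the first letter of a point lowers its height by $1$, unless the point is periodic, when the height remains $0$.

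Fix $N$ such that every $s\in S$ replaces every word of length at least $N$ by some word. Since $S$ is finite, there is an integer $c\ge1$ such that $h$ changes by at most $c$ along each edge of $\Gamma$. Let $\Gamma_m$ be the subgraph of $\Gamma$ induced on the vertices of height at least $m$. The \emph{floor} of a component of $\Gamma_m$ is its set of vertices of height at most $m+c$.

\begin{lemma}\label{lem:floor}
There is a constant $L$ such that every floor has diameter at most $L$ in $\Gamma$.
\end{lemma}

\begin{proof}
There are finitely many pairs $(w,u)$ of words of length at most $N+c$. For each pair such that some element of $G$ replaces $w$ by $u$, choose one such element. Let $L$ bound the $S$-lengths of the chosen elements. If $\kappa_0$ is eventually periodic, also let $L$ bound the diameter of the finite set of vertices of height at most $N+c$, so that in this case we may assume $m>N$.

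Let $x_0,\dots,x_k$ be a path in $\Gamma_m$ between two vertices of a floor, say $x_{i+1}=x_i.s_i$ with $s_i\in S$. Write $x_0=w_0\xi$ with $|w_0|=h(x_0)-m+N$. Then $h(\xi)=m-N$ and $\xi$ is not periodic, so
\[
h(v\xi)=|v|+m-N\quad\text{for every word } v.
\]
If $x_i=w_i\xi$, then $h(x_i)\ge m$ gives $|w_i|\ge N$, so $s_i$ replaces $w_i$ by a word $w_{i+1}$, and $x_{i+1}=w_{i+1}\xi$. By induction $s_0\cdots s_{k-1}$ replaces $w_0$ by $w_k$. Both words have length at most $N+c$, and the element chosen for $(w_0,w_k)$ takes $x_0$ to $x_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:q_tree}]
Let $T$ be the graph whose vertices are the pairs $(m,K)$, where $m\ge\inf_\Gamma h$ is an integer and $K$ is a component of $\Gamma_m$, with an edge from $(m,K)$ down to $(m-1,K')$ whenever $K\subseteq K'$. It is connected because $\Gamma$ is. It has no cycles, since each vertex has at most one edge going down. Thus $T$ is a tree.

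For a vertex $x$ of $\Gamma$, let $\pi(x)=(h(x),K)$ where $x\in K$. For a vertex $(m,K)$ of $T$, let $\rho(m,K)$ be a vertex of $K$ of least height. This height is less than $m+c$: either some edge of $\Gamma$ leads out of $K$, necessarily to a vertex of height less than $m$, or else $K=\Gamma$ and $m=\min_\Gamma h$.

If $x$ and $y$ are adjacent and $h(x)\le h(y)$, then $\pi(y)$ descends to $\pi(x)$ in at most $c$ steps. If $(m,K)$ and $(m-1,K')$ are adjacent, then their images under $\rho$ lie in the floor of $(m-1,K')$, so are at distance at most $L$. Hence $\pi$ and $\rho$ are Lipschitz. Finally, $x$ and $\rho(\pi(x))$ lie in a common floor, and $\pi(\rho(m,K))$ descends to $(m,K)$ in at most $c$ steps. So $\pi$ and $\rho$ are coarsely inverse to each other, and are quasi-isometries.
\end{proof}

\section{Commuting subgroups of $V$}\label{sec:commuting}

The \emph{support} $\Supp$ of a homeomorphism, or of a group of homeomorphisms, is the open set of points that it moves. An \emph{isolated fixed point} of $g$ is an isolated point of the set of fixed points of $g$. We write $\overline{u}$ for $uuu\cdots$.

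\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Each $g\in V$ has only finitely many isolated fixed points, and the closure of $\Supp(g)$ is clopen.
\item For each $\kappa\in\Cantor$ there is a homomorphism $\Stab_V(\kappa)\to\Z$ whose kernel consists of the elements that are the identity near $\kappa$.
\item If a torsion-free simple group $B\le V$ preserves a finite set $P\subseteq\Cantor$, then each element of $B$ is the identity near $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $g$ replaces $w$ by $u$. If $u=w$ then $g$ is the identity on $w\Cantor$. Otherwise it has at most one fixed point there, since $w\xi=u\xi$ has at most one solution $\xi$. This gives (1). For (2), an element fixing $\kappa$ replaces some prefix $w$ of $\kappa$ by a prefix $u$ of $\kappa$. The integer $|u|-|w|$ does not depend on the choice of $w$, is additive under composition, and vanishes exactly when $u=w$. For (3), the group $B$ is infinite and non-abelian, so every homomorphism from $B$ to a finite group or to $\Z$ is trivial. Hence $B$ fixes each point of $P$, and (2) applies.
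\end{proof}

Now fix $g\in V$. It replaces the leaves of one finite rooted binary tree by the leaves of another, and so gives a bijection from the words that are not internal vertices of the first tree to the words that are not internal vertices of the second. The two trees have equally many internal vertices. Matching these arbitrarily, we obtain a permutation $\gamma$ of the set of all words (a quasi-automorphism, as in \cite{BMN}). Choose $N$ exceeding the length of every internal vertex of both trees. Call a word \emph{long} if its length is at least $N$, and \emph{short} otherwise. Then for long $w$ and arbitrary $v$,
\begin{equation}\label{eq:long}
g\text{ replaces }w\text{ by }w.\gamma,\qquad\text{and}\qquad (wv).\gamma=(w.\gamma)v.
\end{equation}
The same holds for $g^{-1}$ and $\gamma^{-1}$.

\begin{lemma}[Pumping]\label{lem:pump}
Suppose the words $w_i=w.\gamma^i$ form an infinite orbit. Then there exist $s\ge0$, $n\ge1$, a prefix $p$ of $w_s$, and a non-empty word $u$, such that $w_i$ is long for all $i\ge s$ and $g^n$ replaces $p$ by $pu$.
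\end{lemma}

\begin{proof}
The $w_i$ are distinct, so $|w_i|\to\infty$. Hence there are infinitely many $s\ge 0$ such that $N\le|w_s|<|w_i|$ for all $i>s$. Choose two of these, $s$ and $s+n$, for which $w_s$ and $w_{s+n}$ have the same prefix $p$ of length $N$, and write $w_s=pv$.

We claim that for all $i\ge0$ the word $p.\gamma^i$ is long and $w_{s+i}=(p.\gamma^i)v$. Indeed, if this holds for $i$, then $w_{s+i+1}=(p.\gamma^{i+1})v$ by \eqref{eq:long}, and $|w_{s+i+1}|>|w_s|$ shows that $p.\gamma^{i+1}$ is longer than $p$. It follows that $g^n$ replaces $p$ by $p.\gamma^n$. This is a prefix of $w_{s+n}$ longer than $p$, so it has the form $pu$ with $u$ non-empty.
\end{proof}

\begin{corollary}\label{cor:isolated}
If $g\in V$ has infinite order, then some positive power of $g$ has an isolated fixed point.
\end{corollary}

\begin{proof}
If $\gamma$ has an infinite orbit, then in Lemma~\ref{lem:pump} the point $p\overline{u}$ is the unique fixed point of $g^n$ in $p\Cantor$. Suppose instead that all orbits are finite. Only finitely many words then lie in orbits of short words, so for some $M$ the orbit of each word of length $M$ consists of long words. Choose $n\ge1$ such that $\gamma^n$ fixes all words of length $M$. By \eqref{eq:long}, $g^n$ replaces each of them by itself, so $g^n=1$, a contradiction.
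\end{proof}

\begin{proposition}[Disjoint supports]\label{prop:disjoint}
If $A,B\le V$ are torsion-free simple groups that centralize each other, then $\Supp(A)\cap\Supp(B)=\emptyset$.
\end{proposition}

\begin{proof}
Let $b\in B$ and let $C$ be the closure of $\Supp(b)$, an $A$-invariant clopen set. We show that $A$ acts trivially on $C$. Pick $1\ne a\in A$. For each $n\ge1$, the group $B$ preserves the finite set of isolated fixed points of $a^n$. By Lemma~\ref{lem:basic}(3), $b$ is the identity near these points, so none of them lies in $C$. Consequently, if $g\in V$ is the element equal to $a$ on $C$ and to the identity elsewhere, then no power of $g$ has an isolated fixed point. By Corollary~\ref{cor:isolated}, $g$ has finite order. Since $a$ has infinite order, the action of $A$ on $C$ has non-trivial kernel, and by simplicity this kernel is $A$.
\end{proof}

\section{Locally moving groups}\label{sec:line}

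Let $E\le\Homeo_+(\R)$ be locally moving.

\begin{definition}[The groups $D_I$]
For a non-empty bounded open interval $I$, let $E_I$ be the group of elements of $E$ whose support has closure contained in $I$. Let $D_I$ be the commutator subgroup of $E_I$.
\end{definition}

Since $E$ is locally moving, no point of $I$ is fixed by all of $E_I$.

\begin{proposition}\label{prop:simple}
The group $D_I$ is torsion-free and simple, and its support is $I$.
\end{proposition}

\begin{proof}
All of $\Homeo_+(\R)$ is torsion-free. Write $I=(a,b)$. We proceed in three steps.

First, \emph{$E_I$ can move any compact $C\subseteq I$ into any non-empty open interval $J\subseteq I$}. Pick $m\in J$ and enlarge $C$ to $[c,d]$ with $a<c<m<d<b$. The supremum of the $E_{(a,m)}$-orbit of $c$ is fixed by $E_{(a,m)}$, so it equals $m$. Thus $c.f\in J$ for some $f\in E_{(a,m)}$. Similarly $d.f'\in J$ for some $f'\in E_{(m,b)}$, and then $[c,d].ff'\subseteq J$.

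Second, \emph{each $f\in E_I$ agrees with an element of $D_I$ on any given compact $C\subseteq I$}. By the first step some $t\in E_I$ moves $\Supp(f)$ off $C$, and then $t^{-1}f^{-1}tf$ agrees with $f$ on $C$. Taking $C$ to be a point shows that $\Supp(D_I)=I$, and in particular $D_I\ne\{1\}$.

Third, let $R$ be a non-trivial normal subgroup of $D_I$. A conjugate $f^{-1}rf$ depends only on $r$ and the restriction of $f$ to $\Supp(r)$, so $R$ is normal in $E_I$ by the second step. Let $f,g\in E_I$. A non-trivial element of $R$ moves some open interval in $I$ off itself, so by the first step it has a conjugate $r\in R$ moving $\Supp(f)\cup\Supp(g)$ off itself. Then $r^{-1}fr$ commutes with $g$, so $f$ and $g$ commute modulo $R$. Hence $E_I/R$ is abelian, and $R=D_I$.
\end{proof}

\section{The semiconjugacy}\label{sec:semiconj}

Now let $E$ also act on $\Cantor$ through an embedding in $V$, and let $U_I\subseteq\Cantor$ be the support of $D_I$ for this action. Each $U_I$ is open and non-empty. For $f\in E$ we have $f^{-1}D_If=D_{I.f}$, and so $U_I.f=U_{I.f}$. If $I$ and $J$ are disjoint then $D_I$ and $D_J$ commute, so $U_I$ and $U_J$ are disjoint by Propositions~\ref{prop:disjoint} and~\ref{prop:simple}.

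\begin{proof}[Proof of Theorem~\ref{thrm:main}]
With the convention $\inf\emptyset=\infty$, define
\[
\phi(\kappa)=\inf\{\,b\in\R\mid \kappa\in U_{(a,b)}\text{ for some }a<b\,\}.
\]
If $\kappa$ lies in both $U_{(a,b)}$ and $U_{(a',b')}$, then the two intervals meet, so $b'>a$. Therefore
\begin{equation}\label{eq:range}
\phi(U_{(a,b)})\subseteq[a,b].
\end{equation}
In particular $\phi$ never takes the value $-\infty$, so it maps $\Cantor$ to $S^1=\R\cup\{\infty\}$. It is equivariant, because $U_I.f=U_{I.f}$ and increasing homeomorphisms preserve infima.

Since $S^1$ is compact, to prove continuity it suffices to show that if $\kappa_j\to\kappa$ and $\phi(\kappa_j)\to y$, then $y=\phi(\kappa)$. In comparing values we regard $\infty$ as larger than every real number. Whenever $\kappa\in U_{(a,b)}$, this open set contains almost all $\kappa_j$, so $y\in[a,b]$ by \eqref{eq:range}. Hence $y\le\phi(\kappa)$. Suppose $y<\phi(\kappa)$. Choose reals $a<y<b<\phi(\kappa)$ and an element $f\in D_{(a,b)}$ that moves $y$. By the definition of $\phi$, the group $D_{(a,b)}$ fixes $\kappa$. By Lemma~\ref{lem:basic}(3), $f$ then fixes almost all $\kappa_j$. By equivariance it fixes almost all $\phi(\kappa_j)$, and so it fixes $y$, a contradiction.

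Finally, the image of $\phi$ is compact, and by \eqref{eq:range} it meets every interval $[a,b]$ with $a<b$. Thus $\phi$ is surjective.
\end{proof}

\section{Applications}\label{sec:applications}

For Theorem~\ref{thrm:non_embed} we need one more consequence of the pumping lemma.

\begin{lemma}\label{lem:limits}
Let $g\in V$, and let $C\subseteq\Cantor$ be a compact set containing no point with finite $g$-orbit. Then only finitely many points are limits of sequences $\kappa_j.g^{n_j}$ with $\kappa_j\in C$ and $n_j\to+\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be as in Section~\ref{sec:commuting}, and consider an infinite orbit $w_i=w.\gamma^i$. In the notation of Lemma~\ref{lem:pump}, for $j\ge0$ and $0\le r<n$ we have
\[
w_{s+jn+r}\Cantor=(w_s\Cantor).g^{jn+r}\subseteq(pu^j\Cantor).g^r.
\]
So as $i\to+\infty$, the cones $w_i\Cantor$ accumulate only on the finite $g$-orbit of $p\overline{u}$. Applying this to $g^{-1}$, they also accumulate only on a finite $g$-orbit as $i\to-\infty$.

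It follows that a point $\kappa\in C$ has only finitely many prefixes in any one $\gamma$-orbit. Only finitely many orbits contain short words, so $\kappa$ has a prefix $w$ whose orbit consists of long words. Then $g^i$ replaces $w$ by $w_i$ for all $i\ge0$. The orbit of $w$ is infinite, since that of $\kappa$ is, and so the sets $(w\Cantor).g^i=w_i\Cantor$ accumulate only on a finite set as $i\to+\infty$. Finitely many such cones $w\Cantor$ cover $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:non_embed}]
Let $Q$ be the group of germs at $\infty$, which we may assume is non-trivial, and let $\phi$ be as in Theorem~\ref{thrm:main}. Let $Z\subseteq\Cantor$ be the set of limits of convergent sequences $\kappa_j$ for which the $\phi(\kappa_j)$ are real numbers tending to $+\infty$. This set is $E$-invariant, and it is non-empty because $\phi$ is surjective and $\Cantor$ is compact.

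By tameness there are $e\in E$ and $b\in\R$ such that $x.e>x$ for all $x\ge b$. The intervals $[b,b.e].e^n$ for $n\ge0$ cover $[b,+\infty)$. The set $C=\phi^{-1}([b,b.e])$ is compact, and by equivariance it contains no point with finite $e$-orbit. Every point of $Z$ is a limit of points $\kappa'_j.e^{n_j}$ with $\kappa'_j\in C$ and $n_j\to+\infty$, so $Z$ is finite by Lemma~\ref{lem:limits}.

Fix $z=\lim\kappa_j$ in $Z$, with $\phi(\kappa_j)\to+\infty$. Its stabilizer $E_0$ has finite index in $E$. Let $\chi\colon E_0\to\Z$ be the homomorphism from Lemma~\ref{lem:basic}(2). If $\chi(f)=0$, then $f$ fixes almost all $\kappa_j$ and hence fixes arbitrarily large reals, so by tameness its image in $Q$ is trivial. The image of $E_0$ in $Q$ is therefore a quotient of $\chi(E_0)$, and $Q$ is virtually cyclic. Also $Q$ is torsion-free, since an element of $\Homeo_+(\R)$ has the same fixed points as each of its non-zero powers. As is standard, a torsion-free virtually cyclic group is cyclic.
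\end{proof}

Recall that $F_{2,3}$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ having finitely many breakpoints, all in $\Z[1/6]$, and slopes in the multiplicative group $\langle2,3\rangle$ \cite{Stein}.

\begin{proof}[Proof of Corollary~\ref{cor:stein}]
Identify $(0,1)$ with $\R$ by an increasing homeomorphism. The group $F_{2,3}$ contains $F$, so it is locally moving. Its elements are affine near $1$, so it is tame at $\infty$, and the slope at $1$ identifies its group of germs at $\infty$ with $\langle2,3\rangle\cong\Z^2$. This is not cyclic, so $F_{2,3}$ cannot embed in $V$ by Theorem~\ref{thrm:non_embed}.
\end{proof}

\begin{thebibliography}{BMRT21}

\bibitem[BBG+13]{BBG}
C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci, and E.~Sapir.
Centralizers in the R.~Thompson group $V_n$.
\emph{Groups Geom. Dyn.}, 7(4):821--865, 2013.

\bibitem[BDPR26]{BDPR}
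C.~Bodart, D.~D'Angeli, D.~Perego, and E.~Rodaro.
A graph-theoretical characterisation of subgroups of Thompson's group $V$.
arXiv:2608.02111, 2026.

\bibitem[BMN16]{BMN}
C.~Bleak, F.~Matucci, and M.~Neunh\"offer.
Embeddings into Thompson's group $V$ and co$\mathcal{CF}$ groups.
\emph{J. Lond. Math. Soc. (2)}, 94(2):583--597, 2016.

\bibitem[BMRT21]{BMRT}
J.~Brum, N.~Matte Bon, C.~Rivas, and M.~Triestino.
Locally moving groups and laminar actions on the line.
arXiv:2104.14678, 2021.

\bibitem[Bri04]{Brin}
M.~G. Brin.
Higher dimensional Thompson groups.
\emph{Geom. Dedicata}, 108:163--192, 2004.

\bibitem[BSD13]{BSD}
C.~Bleak and O.~Salazar-D\'iaz.
Free products in R.~Thompson's group $V$.
\emph{Trans. Amer. Math. Soc.}, 365(11):5967--5997, 2013.

\bibitem[FW07]{FW}
K.~Fujiwara and K.~Whyte.
A note on spaces of asymptotic dimension one.
\emph{Algebr. Geom. Topol.}, 7:1063--1070, 2007.

\bibitem[Hig54]{Higman54}
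G.~Higman.
On infinite simple permutation groups.
\emph{Publ. Math. Debrecen}, 3:221--226, 1954.

\bibitem[Hig74]{Higman74}
G.~Higman.
\emph{Finitely presented infinite simple groups}.
Notes on Pure Mathematics 8, Australian National University, Canberra, 1974.

\bibitem[HSZ26]{HSZ}
J.~Hyde, R.~Skipper, and M.~C.~B. Zaremsky.
Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$.
arXiv:2605.20564, 2026.

\bibitem[Jas26]{Jaspars}
H.~Jaspars.
On context-free subgroups and R.~Thompson's group $V$.
arXiv:2608.01168, 2026.

\bibitem[MS85]{MS}
D.~E. Muller and P.~E. Schupp.
The theory of ends, pushdown automata, and second-order logic.
\emph{Theoret. Comput. Sci.}, 37(1):51--75, 1985.

\bibitem[Ste92]{Stein}
M.~Stein.
Groups of piecewise linear homeomorphisms.
\emph{Trans. Amer. Math. Soc.}, 332(2):477--514, 1992.

\end{thebibliography}

\end{document}
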